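\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\begin{document}

\title{Hyperbolic equations with one higher symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the equations $u_{xy}=F(u,u_x,u_y)$ that have no $y$-integrals and admit one $x$-symmetry of order $n\ge2$. The order is arbitrary, the symmetry is not assumed to be integrable, and no $y$-symmetry is required. Every such equation reduces to one of seven normal forms. A differential substitution maps it to a linear equation, to the Cole--Hopf image of the Klein--Gordon equation, to the sinh-Gordon equation, or to the Tzitzeica equation. It follows that an equation with a higher $x$-symmetry and an $x$-integral is Darboux integrable.
\end{abstract}
Keywords: higher symmetry, sinh-Gordon equation, Tzitzeica equation, differential substitution.\\
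MSC: 37K10, 35L70

\section{Introduction}

In the symmetry approach to integrability (see \cite{mss}), a hyperbolic equation
\begin{equation}\label{hyp}
u_{xy}=F(u,u_x,u_y)
\end{equation}
is tested for symmetries along its two characteristics. An {\it $x$-symmetry of order $n$} is an evolution equation $u_\tau=f(u,u_x,\dots,\p_x^nu)$ compatible with (\ref{hyp}). It is {\it higher} if $n\ge2$. A {\it $y$-integral} is a non-constant function of $u,u_x,u_{xx},\dots$ whose total $y$-derivative vanishes by virtue of (\ref{hyp}). Interchanging $x$ and $y$ gives $y$-symmetries and $x$-integrals. An equation with integrals of both kinds is {\it Darboux integrable}. All functions below are complex-analytic, do not depend explicitly on $x,y$, and are considered near a generic point.

When $F$ depends on $u$ only, the answer is classical.

\medskip\noindent{\bf Theorem (Zhiber and Shabat \cite{zs}).} {\it If $u_{xy}=T(u)$ has a higher $x$-symmetry, then either $T''=0$ or $T=c_1e^{\alpha u}+c_2e^{b\alpha u}$, where $b=-1$ or $b=-\frac12$ and one of $c_1,c_2$ may vanish.}

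\medskip
For $c_1c_2\ne0$, the value $b=-1$ gives the sinh-Gordon equation and $b=-\frac12$ gives the Tzitzeica equation.

For general $F$, Meshkov and Sokolov \cite{ms} listed the equations whose $x$- and $y$-symmetries are both integrable evolution equations of third order. Garifullin \cite{gar} recently found the equations, other than Darboux integrable ones, whose $x$-symmetry belongs to the known list of integrable fifth order equations. Both papers start from a ready list of evolution equations, so the order and the integrability of the symmetry are hypotheses. Many equations of these lists, with substitutions relating them to the sinh-Gordon and Tzitzeica equations, appear in \cite{bz,bzp,zsok}. Substitutions of the form $v=\varphi(u,u_x,u_y)$ into equations $v_{xy}=T(v)$ were classified in \cite{kpz}. The Darboux integrable equations form a separate problem (see \cite{zsok,st}).

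We remove three hypotheses of \cite{ms}: the order of the symmetry, its integrability, and the existence of a symmetry along the second characteristic. We assume only that there is one higher $x$-symmetry and that there are no $y$-integrals. The existence of $x$-integrals is not excluded in advance; their absence is part of the conclusion.

The constancy of the leading coefficient of the symmetry and the function $\psi$ used below come from \cite{z,zsok}. Extracting necessary conditions from a pseudo-differential identity is the standard method of \cite{mss}. We combine these tools with several gradings. The leading part of the symmetry turns out to be a symmetry of an equation $P_{xy}=T(P)$, and the lower terms then determine $F$.

A differential substitution $v=v(u,u_x,u_y,u_{yy},\dots)$ is called {\it non-degenerate} if $v,v_x,v_y,v_{xx},v_{yy},\dots$ are functionally independent.

\section{Hyperbolic equations with one higher symmetry}

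{\bf Theorem.} {\it Suppose that equation} (\ref{hyp}) {\it has an $x$-symmetry of order $n\ge2$ and has no $y$-integrals. Then changes $u\to\varphi(u)$, a scaling of $x$, and at most three substitutions $\tilde u=z(u,u_y)$ bring it to the following list:}
\begin{align}
&u_{xy}=c_1u_x+c_2u_y+c_3u+c_4,\qquad c_3+c_1c_2\ne0;\label{L1}\\
&u_{xy}=u^{-1}u_x(u_y+a)+uu_y,\qquad a\ne0;\label{L2}\\
&\begin{aligned}
&u_x=e^P+(B_4u^4+B_2u^2+B_0)e^{bP}+\beta u,\\
&u_y=q_2(\zeta)u^2+q_1u+q_0(\zeta),\qquad P_y=2q_2(\zeta)u+q_1;
\end{aligned}\label{L3}\\
&u_x=e^P+B_0e^{bP}+\beta,\qquad P_y^2=4\gamma(u_y-\delta);\label{L4}\\
&u_x=\tfrac12P^2+a_0,\quad u_y=c_1e^Q+c_2e^{bQ}+\delta,\quad P_y=c_1e^Q+bc_2e^{bQ};\label{L5}\\
&u_x=\tfrac12P^2+a_1u+a_0,\quad (P_y-cP)^2=2\gamma(u_y-2cu-\delta),\quad a_1\delta=2ca_0;\label{L6}\\
&\begin{aligned}
&u_x=\tfrac12P^2-2u^2+2\xi_0\xi_2,\qquad u_y=\xi_2s^2+2us+\xi_0,\\
&P_y=s(P+2u+2\xi_2s).
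\end{aligned}\label{L7}
\end{align}
{\it Here $b=-1$ or $b=-\frac12$. The expressions for $u_x$ and $u_y$ define the parameters $P$ and $\zeta,Q,s$, after which the expression for $P_y$ is an equation of the form} (\ref{hyp}). {\it The functions $q_2,q_0$ satisfy}
\begin{equation}\label{ode}
\dot q_2=4B_4q_0+2bB_2q_2,\qquad \dot q_0=2B_2q_0+2(b-1)B_0q_2 ,
\end{equation}
{\it where the dot is $\p/\p\zeta$, and all other coefficients are constants. In} (\ref{L3}), {\it $B_4=0$ if $b=-\frac12$, and $q_1=\beta=0$ unless $b=-1$ and $B_4=B_0=0$.

Moreover, a non-degenerate differential substitution maps the equation to} (\ref{L1}), (\ref{L2}), {\it or}
\begin{equation}\label{KG}
v_{xy}=c_1e^v+c_2e^{bv},\qquad c_1c_2\ne0 .
\end{equation}

Equation (\ref{L2}) is obtained from $\phi_{xy}=a\phi$ by $u=-\phi_x/\phi$.

\medskip\noindent{\bf Corollary.} {\it An equation} (\ref{hyp}) {\it with a higher $x$-symmetry and an $x$-integral is Darboux integrable. An equation with higher symmetries along both characteristics either is Darboux integrable, or has no integrals at all and is described by the Theorem.}

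\medskip\noindent{\bf Proof.} The list is derived in Sections 2.1--2.7. The Corollary is proved in Section 2.8, and the substitutions are given in Appendix 1.

\subsection{The leading part of the symmetry}

We write $D,Y$ for the total derivatives in $x,y$, and put $p=u_x$, $q=u_y$, $u_j=D^ju$. An {\it $x$-function} is a function of finitely many $u_j$. Let $f_*=\sum f_jD^j$ be the Fr\'echet derivative of the symmetry. The linearized equation is
$$(D-F_q)(Y-F_p)\omega=K\omega,\qquad K=F_u+F_pF_q-DF_p .$$
Formally it reads $Y\omega=M\omega$ with $M=F_p+(D-F_q)^{-1}K$. It is compatible with $\omega_\tau=f_*\omega$, so
\begin{equation}\label{lax}
Y(f_*)-[M,f_*]=M_\tau .
\end{equation}
The right-hand side has order at most zero. The coefficient of $D^n$ gives $Yf_n=0$, so we may take $f_n=1$. The next coefficient gives $Y\rho=DF_p$, where $\rho=-f_{n-1}/n$.

If an $x$-function $h$ has order $k\ge2$ and $(Y+jF_p)h$ has smaller order, then $(Y+(j+1)F_p)\p h/\p u_k=0$. We distinguish three cases according to the non-zero $x$-functions $\psi$ with $Y\psi=F_p\psi$.

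{\bf A.} There is such a $\psi$ of order at most one. Define $P(u,p)$ by $P_p=1/\psi$. Then $YP$ does not depend on $p$.

{\bf B.} There is such a $\psi$ of order $k\ge2$. Then $\p\psi/\p u_k$ is annihilated by $Y$, so we may take $\psi=u_k+\dots$. Put $P=\ln\psi$, so that $YP=F_p$.

{\bf C.} There is no such $\psi$. Then $\rho$ has order at most two and is linear in $u_2$, and $\alpha(u,p)=\p\rho/\p u_2$ satisfies $(Y+F_p)\alpha=F_{pp}$. Let $\varphi_p=\alpha\varphi$ and $P_p=1/\varphi$. Then $s=F_p-Y\ln\varphi$ and $t=YP-sP$ do not depend on $p$. The function $r=\rho-D\ln\varphi$ depends on $u,P$ only, and
\begin{equation}\label{C0}
Yr=Ds .
\end{equation}

In cases A and C the equation is therefore equivalent to a system
\begin{equation}\label{sys}
u_x=p(u,P),\qquad P_y=s(u,q)P+t(u,q),\qquad p_P\ne0 ,
\end{equation}
with $s=0$ in case A. We may change $u$, shift $P$ by a function of $u$, and multiply $P$ by a constant (in case C, by a function of $u$). The {\it slow variables} are $z=(u,q)$. In case B they are $z=(u,\dots,u_{k-1},q)$, and we put $s=0$, $t=F_p$.

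In all cases an $x$-function annihilated by $Y+js$ is constant, and in case C it is zero if $j\ne0$. With $P_j=D^jP$ we have
$$D=X+D_0,\qquad D_0=P_1\p_P+P_2\p_{P_1}+\dots ,$$
where $X$ is a vector field in $z$ depending on the parameter $P$. For (\ref{sys}),
$$X=p\,\p_u+\big(p_uq+p_P(sP+t)\big)\p_q .$$

A {\it polynomial} will mean a polynomial in $P_1,P_2,\dots$ whose coefficients are functions of $z,P$. We give $P_j$ {\it weight} $j$. Then $YP_j-sP_j$ is a polynomial of weight less than $j$, and $D_0$ is injective in positive weights. Let $Y_0$ be the action of $Y$ on coefficients.

Put $g=P_\tau$, and let $V$ be the vector field with components $z_\tau$. The symmetry conditions are
\begin{equation}\label{sym}
D_0V+[X,V]=gX_P,\qquad Yg=sg+V(s)P+V(t).
\end{equation}
Subscripts on $g$ and $V$ denote components of given weight.

\medskip\noindent{\bf Lemma 1.} {\it {\rm(i)} If $h$ is an $x$-function and $(Y+js)h$ is a polynomial, then so is $h$.

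{\rm(ii)} $g$ and $V$ are polynomials. The weight $N$ of $g$ is at least $n$, and the weight of $V$ is less than $N$. The component $g_N$ has constant coefficients, and $g_NX_P\in{\rm Im}\,D_0$. In case {\rm C}, $g_N=P_n$.

{\rm(iii)} If $s=0$ and $X$ is a finite sum of terms $P^ie^{\nu P}$ with coefficients depending on $z$, then so are the coefficients of $g$ and $V$. Their exponents are sums of exponents of $X$, or zero.}

{\bf Proof.} (i) Let $P_m$, $m\ge1$, be the highest variable in $h$. Then $\p_{P_m}(Y+js)h=(Y+(j+1)s)\p_{P_m}h$, so $h$ is polynomial in $P_m$. Its leading coefficient satisfies the hypothesis of (i) with another $j$. Induction on $m$ and on the degree finishes the proof.

(ii) For $j\ge1$, relation (\ref{lax}) expresses $Yf_j$ through the $f_i$ with $i>j$. By (i) these $f_j$ are polynomials, and hence so are $f$, $g$ and $V$. Since $g=P_n+\dots$, we have $N\ge n$. The first equation (\ref{sym}) bounds the weight of $V$ and gives $D_0V_{N-1}=g_NX_P$. By the second, the coefficient of a monomial of degree $d$ in $g_N$ is annihilated by $Y+(d-1)s$.

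(iii) Equations (\ref{sym}) express $D_0V_j$ and then $Y_0g_j$ through components already found. Both $D_0$ and $Y_0$ commute with $\p_P$, and descending induction on $j$ applies. $\square$

\medskip
In cases A and B, call a function of $z,P$ {\it exact} if it equals $Y_0h$ with $h$ independent of $q$. The function $S=Dt=YP_1$ is not exact, for otherwise $P_1-h$ would be an integral.

\medskip\noindent{\bf Lemma 2.} {\it In cases {\rm A} and {\rm B} there is a non-zero polynomial $\pi$ such that $\pi(\p_P)S$ is exact. Take $\pi$ of minimal degree. Then $g_N$ is a symmetry of $P_{xy}=T(P)$ whenever $\pi(\p_P)T=0$. Up to a common factor, the roots of $\pi$ are}
$$\{0\},\qquad\{0,0\},\qquad\{1\},\qquad\{1,-1\},\qquad\{1,-\tfrac12\}.$$

{\bf Proof.} Put $Y_T=\sum_{j\ge1}D_0^{j-1}(T)\p_{P_j}$. In weight $N-1$ the second equation (\ref{sym}) is $Y_0g_{N-1}+Y_Sg_N=V_{N-1}(t)$. Applying $D_0$, we see that all coefficients of $D_0Y_Sg_N-S_Pg_N$ are exact.

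These coefficients have the form $\pi_i(\p_P)S$, and the equations $\pi_i(\p_P)T=0$ say precisely that $g_N$ is a symmetry of $P_{xy}=T$. If $g_N$ were a multiple of $P_1^N$, one of the $\pi_i$ would be a non-zero constant and $S$ would be exact. So $g_N$ has order at least two, and by the Zhiber--Shabat theorem not all $\pi_i$ vanish. They are all divisible by $\pi$. The same theorem, applied to a generic solution of $\pi(\p_P)T=0$, gives the roots. $\square$

\medskip
Put $w=P_2-\frac12P_1^2$ and $w_j=D_0^jw$. The integrals of the Liouville equation $P_{xy}=e^P$ are the functions of the $w_j$.

\medskip\noindent{\bf Lemma 3.} {\it Let $\phi(P)$ satisfy $\phi'g_N\in{\rm Im}\,D_0$.

{\rm(a)} In case {\rm C}, and for the roots $\{0,0\}$, we have $g_N=P_n$. Then $\deg\phi\le2$, and $\deg\phi\le1$ for even $n$.

{\rm(b)} If $0$ is a root of $\pi$, then $\phi$ is a polynomial in $P$.

{\rm(c)} If $1$ is a root, then $g_N=(D_0+P_1)G$, where $G$ is a non-constant polynomial in the $w_j$, and $\phi$ is a linear combination of $e^P$ and $e^{-mP/2}$, $m=0,1,\dots$

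{\rm(d)} Let $v_x=e^P$, and let $\Phi$ be a non-constant polynomial in the $w_j$. If $\Phi e^{\mu P}\sum P^iC_i(v)$ is a non-zero total derivative, then $C_i=0$ for $i>0$, $-2\mu$ is a non-negative integer, and $C_0$ is a polynomial of degree at most $-2\mu$.}

{\bf Proof.} The variational derivative of $\phi'g_N$ vanishes. As $g_N$ has order at least two, this is a non-trivial linear ODE for $\phi$ with constant coefficients. So $\phi$ is a finite sum of terms $P^ie^{\nu P}$, and the parts with different $\nu$ satisfy the condition separately.

(a) Suppose $g_N$ is a symmetry of $P_{xy}=P$. The symbol of its part of degree $e$ is annihilated by $(\sum_{i\le e}k_i)(\sum_{i\le e}k_i^{-1})-1$, which forces $e=1$. The condition on $\phi$ becomes $\phi''P_n+(-D_0)^n\phi'=0$. The coefficients of $P_n$ and $P_1P_{n-1}$ give the claim.

(b) Taking $T=1$ shows that $g_N$ does not contain $P_1$. If $k$ is the order of $g_N$, the variational derivative of $e^{\nu P}g_N$ contains the term $(-\nu P_1)^ke^{\nu P}\p g_N/\p P_k$, which cannot cancel. Hence $\nu=0$.

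(d) Fix $\mu$ and a bound for $i$. The variational derivative in $v$ gives a system of linear ODEs for the $C_i$, solvable for the highest derivatives. So the admissible factors form a finite-dimensional space. Since $w$ is the Schwarzian derivative of $v$, this space is a module over the algebra $sl_2$ spanned by $\p_v$, $v\p_v+\p_P$ and $v^2\p_v+2v\p_P$. The first operator is nilpotent on it and the second is semisimple. The third sends $v^je^{\mu P}$ to $(j+2\mu)v^{j+1}e^{\mu P}$. The claim follows.

(c) For $T=e^P$ write $Y_Tg_N=e^PG$. The symmetry condition gives $g_N=(D_0+P_1)G$. Applying $Y_T$ gives $D_0(e^PY_TG)=0$, so $Y_TG=0$. Modulo total derivatives, $\phi'g_N$ equals $(\phi'-\phi)D_0G$. Now apply (d). $\square$

\medskip
{\it Case {\rm B} is impossible.} There $X=X_0+e^P\p_{u_{k-1}}$ with $X_0$ independent of $P$, so the roots of $\pi$ lie in $\{0,1\}$ and $e^Pg_N\in{\rm Im}\,D_0$. By (b) the only root is $1$. The top part of $(u_{k-1})_\tau$ is then $e^PG$. It is a total derivative because $u_{k-1}=Du_{k-2}$, and this contradicts (d).

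From now on we work with system (\ref{sys}). By Lemma 1(ii), Lemma 3 applies to $\phi=p(u,P)$ for each fixed $u$.

\subsection{Three necessary conditions}

{\bf Lemma 4.} {\it Let $s=c$ be constant and $S=Dt$. Then $DS_P=Yh$ for some $x$-function $h$. If $n\ge3$, the same holds for $D(X_PS)$.}

{\bf Proof.} Let $\delta$ denote linearization, and let $\delta'$ be its part due to the variation of the slow variables. Then $D\delta'h=X_P(h)\delta P+\delta'(Dh)$. Hence $Y\delta P=\tilde M\delta P$, where
$$\tilde M=c+D^{-1}\circ S_P+D^{-2}\circ X_P(S)+\dots$$
Also $\delta P_\tau=(D^n+b_1D^{n-1}+\dots)\delta P$, where the $b_i$ are $x$-functions. Relation (\ref{lax}) holds for this pair of operators, with a right-hand side of order $-1$. It gives $b_1={\rm const}$ and $Yb_2+nDS_P=0$. For $n\ge3$ it also shows that $Yb_3+nD(X_PS)$ is a constant linear combination of $DS_P$ and $D^2S_P$. $\square$

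\medskip\noindent{\bf Lemma 5.} {\it Let $g_N=P_n$ and $p=\frac12P^2+A(u)$. Let $z(u,q)$ be a first integral of $X_{PP}=\p_u+2s\p_q$, so that
$$Dz=PC_1+C_0,\qquad C_1=tz_q,\qquad C_0=(A'q-2As)z_q .$$
Then, in the coordinates $(u,z)$, both $\p_uC_1$ and $\p_uC_0$ equal $C_1$ times a function of $u$.}

{\bf Proof.} By Lemma 3(a), $n=2k+1$. For a polynomial $W$ of weight $2k$, let $I(W)$ be $\p_P$ of the coefficient of $P_{2k}$, plus the sum of $(-1)^i$ times the coefficients of $P_iP_{2k-i}$, $1\le i\le k$. Then $I$ vanishes on ${\rm Im}\,D_0$. From (\ref{sym}),
$$V_{2k}=P_{2k}X_P+\big(-P_1P_{2k-1}+P_2P_{2k-2}-\dots+\tfrac12(-1)^kP_k^2\big)X_{PP}.$$
Apply $I$ to $D_0V_{2k-1}+[X,V_{2k}]=g_{2k}X_P$. We get
$$(k+\tfrac12)[X,X_{PP}]=\alpha X_P+\beta X_{PP},$$
with $\alpha,\beta$ depending on $u,P$ only. The $z$-component of this relation is the claim. $\square$

\medskip\noindent{\bf Lemma 6.} {\it Let $z=q-2cu$, with $c$ constant. Suppose that, after analytic continuation in $z$, $Dz$ is a convergent series $\Phi_0+\Phi_1(z-z_0)^{1/2}+\dots$ in $(z-z_0)^{1/2}$ with $\Phi_1\ne0$. Then $\Phi_0=0$.}

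{\bf Proof.} Suppose $\Phi_0\ne0$. For $j\ge2$, $D^jz$ begins with a non-zero multiple of $\Phi_1\Phi_0^{j-1}(z-z_0)^{3/2-j}$. Hence $z_\tau=f_*(q)-2cf$ begins with $(z-z_0)^{3/2-n}$. So $D(z_\tau)$ begins with $(z-z_0)^{1/2-n}$, whereas $(Dz)_\tau=O((z-z_0)^{1-n})$. $\square$

\subsection{Equations linear in $u_x$}

Suppose $p$ is linear in $P$. We may take $P=p$, so that $F=sp+t$. In case A a change of $u$ gives $s=0$. In case C, differentiating (\ref{C0}) twice in $p$ shows that $r$ is linear in $p$, and a change of $u$ makes $r=r(u)$. Then
$$s_u+ss_q=0,\qquad ts_q=r'q .$$
If $s=c$ is constant, put $z=\xi=q-cu$. Otherwise $q=\xi(s)+us$, and we put $z=s$. In both cases $Dz=\Phi(u,z)$ does not depend on $p$.

If $\Phi_u\ne0$, the relations $z_x=\Phi(u,z)$, $u_y=su+\xi$ form a new system (\ref{sys}), with $z$ in the role of $u$ and $u$ in the role of $P$. We call this step {\it lowering}. The new system has the symmetry $z_\tau$ of order $n$. A solution of $(Y+js)h=0$ among the new $x$-functions cannot depend on $z$. So the new system has no integrals and belongs to the same case, A or C.

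{\it Let $s=c$.} Suppose $\Phi_u=0$. Then $K=0$, and $\chi=(Y-c)f$ satisfies $D\chi=\Phi'\chi$. If $\Phi\ne0$, this gives $\chi=\kappa\Phi=\kappa(Y-c)u_1$ with $\kappa$ constant, so $Y-c$ annihilates $f-\kappa u_1$. If $\Phi=0$, it annihilates $u_1$. Both are impossible, so lowering is always available.

If $\Phi=\Phi_1(z)u+\Phi_0(z)$, put $v=\int dz/\Phi_1$ and $\theta=\Phi_0/\Phi_1$. Then
$$v_{xy}=cv_x+\theta'(v)v_y+z(v)-c\theta(v).$$
The next lowering has
$$\tilde\Phi=\theta'(v)(\tilde z+cv)+z(v)-c\theta(v).$$
If this is linear in $v$, then $\theta$ and $z(v)$ are polynomials and $\theta''$ is constant. For $\theta''=0$ the equation for $v$ is (\ref{L1}). For $\theta''\ne0$ we have $\tilde\Phi_1=\theta''\tilde z+{\rm const}$. At the next step the function $\tilde z(\tilde v)$ is therefore not a polynomial, and the third lowering makes $p$ nonlinear in $P$.

{\it Let $s$ be non-constant.} Then $\Phi=r'(u)(\xi+us)$. Here $r'\ne0$ and $\xi/s$ is not constant, since otherwise $\psi$ exists. If $r'$ is not constant, lowering makes $p$ nonlinear. If $r'$ is constant, then $U=1/s$ satisfies
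$$U_{xy}=U^{-1}U_x(U_y+1)+\vartheta(U)U_y$$
for some function $\vartheta$. This equation is of the type under consideration, with $\vartheta/U$ in place of $r'$. Either it is (\ref{L2}) up to scaling, or one more lowering makes $p$ nonlinear.

It remains to study systems (\ref{sys}) with $p_{PP}\ne0$.

\subsection{Case A with the roots $\{1,b\}$}

Applying Lemma 3(c) to each root and changing $u$, we get
$$p=e^P+B(u)e^{bP}+\beta(u).$$
The components $E_1$ and $E_b$ of $S$ proportional to $e^P$ and $e^{bP}$ are not exact.

{\bf A projective coordinate.} Give $P_j$ degree $j$ and $e^{\nu P}$ degree $\nu$. The top-degree parts $D^0,Y^0$ of $D,Y$ belong to the truncated system $u_x=e^P$, $P_y=t$. The top-degree parts of $f,g$ form a symmetry of that system, of degree at least $N$. Write them as $e^PG$ and $(D^0+P_1)G$. The symmetry condition becomes
$$(D^0+P_1-e^Pt_q)Y^0G=0 .$$
Its highest weight component shows that $e^PY^0G$ does not depend on $P,P_1,\dots$ This expression is homogeneous of positive degree, so $Y^0G=0$.

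Let $\zeta$ be a first integral of $\p_u+t\p_q$. Regard $q$ as a function of $(u,\zeta)$, and denote its derivatives by a prime and a dot. Then $t=q'$, and $Y^0$ is the prolongation of the vector field $q(u,\zeta)\p_u$ to jets of curves $u(x)$.

These vector fields have the non-constant differential invariant $G$. So they generate a finite-dimensional Lie algebra, since an infinite-dimensional one is generically transitive on jets of every order. By Lie's theorem \cite{olver}, such an algebra lies in the span of $\p_u,u\p_u,u^2\p_u$ in a suitable coordinate. Thus
$$q=q_2(\zeta)u^2+q_1(\zeta)u+q_0(\zeta).$$
Since $E_1=e^Pq''$ cannot vanish in any such coordinate, {\it the quadratics $q(\cdot,\zeta)$ have no common root on the projective line}. In particular they are not all proportional, the algebra is $sl_2$, and $G$ is a polynomial in the $w_j$.

The relation $Dq=Yp$ gives $D\zeta=Ce^{bP}+\tilde C$, where
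\begin{equation}\label{J}
C\dot q=J:=B'q+(b-1)Bq',\qquad \tilde C\dot q=\beta'q-\beta q' .
\end{equation}
Here $C\ne0$, since the quadratics are not all proportional.

Compare top degrees in $D(\zeta_\tau)=(D\zeta)_\tau$. The degree of $\zeta_\tau$ is less than that of $f$. Modulo total derivatives, the top part of $(e^{\mu P}h(u,\zeta))_\tau$ is $(\mu-1)e^{\mu P}h\,D^0G$. By Lemma 3(d), $\tilde C$ does not depend on $u$. We make it constant by a change of $\zeta$, and the same argument then shows that $C$ is a polynomial in $u$ of degree at most $-2b$.

Eliminating $B'$ from (\ref{J}) for two values of $\zeta$ shows that $B$ is rational. It has no poles, because the $q$ have no common root. Comparing leading terms gives $\deg B\le2-2b$. Likewise $\beta$ is a polynomial of degree at most $2$. M\"obius transformations act on $q,B,C$ as on binary forms of degrees $2$, $2-2b$, $-2b$. A change of $\zeta$ multiplies $C$ by a function of $\zeta$.

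{\bf Consequences of Lemma 4.} We have $S=E+Y\beta'$, where
$$E=E_1+E_b,\qquad E_b=e^{bP}(Bq''+C\dot q').$$
With $\lambda=P_1-\beta'$ we get $Y\lambda=E$ and
$$DS_P=Y\big((1+b)D\lambda-\tfrac b2\lambda^2\big)-X(bE_1+E_b)-b\beta'E .$$
So $X(bE_1+E_b)+b\beta'E=Yh$ for a polynomial $h$. If $h$ had weight at least two, its top component would be an integral of (\ref{KG}), by the argument of Lemma 2. Equation (\ref{KG}) has no integrals (this well-known fact also follows from Section 2.8). Hence $h={\rm const}\cdot P_1+h_0(u,P)$. Separating the exponents of $e^P$ gives
\begin{align}
&B'q''+C'\dot q'=\kappa'(u)q+\varepsilon q' &&(b=-1,\ \text{exponent }0),\label{e3}\\
&(B\p_u+C\p_\zeta)(Bq''+C\dot q')=\kappa'(u)q-\kappa(u)q' &&(b=-\tfrac12,\ \text{exponent }-1),\label{e2}
\end{align}
with $\varepsilon$ constant. For quadratics $a,c$ put $\langle a,c\rangle=a''c-a'c'+ac''$, which does not depend on $u$. We now show that, in a suitable coordinate, one of the following holds:
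\begin{itemize}
\item[(i)] $C=u$, $B$ is even, $q_1$ is constant, and $q_1=0$ unless $b=-1$ and $B=B_2u^2$;
\item[(ii)] $C=1$ and $B$ is constant.
\end{itemize}

{\bf The case $b=-1$.} Here $J''=B'''q-3B'q''=\langle C,\dot q\rangle+3C'\dot q'$. So (\ref{e3}) means $\langle C,\dot q\rangle=\chi(u)q-3\varepsilon q'$ for some $\chi$. Differentiating in $u$ shows that $E_1$ is exact unless $\varepsilon=0$. Then $\chi=0$, because the $q$ are not all proportional. Thus $\langle C,\dot q\rangle=0$.

If $B$ has four distinct roots, bring it to a multiple of $u^4+2ku^2+1$. Then $J$ is proportional to
$$q_1(u^4-1)+2(q_0-kq_2)u^3+2(kq_0-q_2)u .$$
Expand $C$ and $\dot q$ in the basis $u$, $u^2+1$, $u^2-1$. The form of $J$ and the condition $\langle C,\dot q\rangle=0$ say that the three products of corresponding coordinates vanish. So $C$ or $\dot q$ is proportional to a basis element. M\"obius maps preserving the shape of $B$ permute these elements, so we may take it to be $u$. Then $u$ divides $J$ and $q_1=0$. Hence $\dot q_1=0$ and $C\propto u$, which is (i).

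Otherwise put a multiple root of $B$ at infinity. Up to a factor there are three cases.
\begin{itemize}
\item $B=1$. Then $J=-2q'$, so $C$ or $\dot q$ is independent of $u$. This gives (ii) or, after a shift of $u$, (i).
\item $B=u$. Then $J$ has degree exactly two, and no factorization of it satisfies $\langle C,\dot q\rangle=0$.
\item $B=u^2+k$. Then $J=-2q_2u^3+(2q_0-4kq_2)u-2kq_1$. One factor is linear, and $\langle C,\dot q\rangle=0$ makes the other even about its root. So this root is $0$, and $kq_1=0$. If $C\propto u$, we have (i). If $\dot q\propto u$, then $q_0,q_2$ are non-zero constants, $k=0$ and $C\propto q_2u^2-q_0$. Moving the roots of $C$ to $0,\infty$ makes $B$ and $q$ even, which is again (i).
\end{itemize}

{\bf The case $b=-\frac12$.} Put $\Omega=C\dot q'-2C'\dot q$, a polynomial of degree at most one. By (\ref{J}), $3(Bq''+C\dot q')=2B''q-B'q'+\Omega$. Substituting this in (\ref{e2}) gives
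$$L:=B\Omega'-\tfrac13B'\Omega+C\dot\Omega=\chi'q-\chi q',\qquad \chi=3\kappa-2BB''+\tfrac13B'^2 .$$
Here $\deg L\le2$ and $\langle L,q\rangle=\chi'''q^2$. The left-hand side is independent of $u$, so
\begin{equation}\label{Lq}
\langle L,q\rangle=0 .
\end{equation}

We claim that the root $c$ of $C$ does not depend on $\zeta$. If $B$ is a perfect cube, take $B=1$. Then $C\dot q=-\frac32q'$, and the claim follows as above.

Suppose now that $B$ is not a cube and $\dot c\ne0$, and normalize $C=u-c$. Fix a generic $\zeta$ and choose the coordinate so that $c=0$ at this point and $B=b_0+b_2u^2+b_3u^3$. Then $b_0b_2b_3\ne0$, because $b_0$, $b_2$, $b_3$ vanish only at roots of $B$, of its Hessian and of its cubic covariant. At this point (\ref{J}) gives
$$q_1=0,\qquad \dot q_0=2b_2q_0-3b_0q_2,\qquad \dot q_1=3b_3q_0,\qquad \dot q_2=-b_2q_2 .$$
We have $q_0\ne0$. Otherwise $q=q_2(u-c)^2$ for all $\zeta$, which forces $\dot q_0=0$ at our point, whereas $\dot q_0=-3b_0q_2$. Differentiating (\ref{J}) in $\zeta$ gives $\dot c\,\dot q_0=\frac92b_0b_3q_0$, and the coefficients of $1$ and $u^2$ in $L$ are
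$$L_0=-3b_0b_3q_0,\qquad L_2=-\tfrac92b_2b_3q_0+3b_0b_3q_2+3\dot c\,b_2q_2 .$$
So (\ref{Lq}) means $2\dot cq_2=3b_3q_0$, whence $b_2q_0=3b_0q_2$.

Thus $q$ is proportional to $3B-(u-c)B'$, the polar of $B$ with respect to $c$. All polars lie in the plane spanned by $B'$ and $3B-uB'$, so $\dot q$ lies there too. With the values above, this reads $27b_0b_3^2+4b_2^3=0$. Then $B$ has a double root, which is a common root of all its polars and hence of all $q$. This contradiction proves the claim.

So we may take $C=u$. If $B(0)\ne0$, choose the coordinate with $B'(0)=0$. Then $q_1=0$ identically, and $\dot q_1=3b_3q_0$ gives $b_3=0$. This is (i).

If $B(0)=0$, then (\ref{J}) gives $B'(0)=0$. Moving this point to infinity, we get $C=1$ and, up to a factor, $B=1$ or $B=u$. The first case is (ii). In the second, $L=\frac5{12}q_1+\frac{16}3q_2u$, and (\ref{Lq}) gives $q_1=0$. The inversion $u\to1/u$ leads to (i).

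{\bf The term $\beta$.} In case (i), the first equation (\ref{J}) is (\ref{ode}). If $\beta\ne0$, then $\tilde C\ne0$, and the second equation (\ref{J}) shows that the discriminant of $q$ is constant. So $q_0q_2$ is constant, and
$$4B_4q_0^2+2(1+b)B_2q_0q_2+2(b-1)B_0q_2^2=0 .$$
Hence $b=-1$ and $B=B_2u^2$. The coefficient of $u$ in $\beta'q-\beta q'$ vanishes, so $\beta\propto u$. We obtain (\ref{L3}).

In case (ii), $\dot q=(b-1)Bq'$, so $q=\gamma(u+(b-1)B\zeta)^2+\delta$. The coefficient of $u^2$ in $\beta'q-\beta q'$ vanishes, so $\beta$ is constant. We obtain (\ref{L4}).

\subsection{Case A with the root $\{1\}$}

We show that this case is impossible. By Lemma 3(c), $p=A(u)e^P+\sum p_\nu(u)e^{\nu P}$ with $-2\nu=0,1,2,\dots$ We have $S=E+Y_0\eta$, where $E=e^PE_0(u,q)$ is not exact and
$$\eta=\textstyle\sum\eta_\nu(u)e^{\nu P}+\varepsilon P .$$
Put $\lambda=P_1-\eta$, and in this subsection let $w=D\lambda-\frac12\lambda^2$. Then
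$$Y\lambda=E,\qquad Yw=R:=XE+\eta E .$$

{\bf The components of $R$ with exponents $\alpha\ge0$ are exact modulo $E$.} In the coordinates $u,P,\lambda,w_j=D^jw$,
$$Y=Y_0+E\p_\lambda+\textstyle\sum D^j(R)\p_{w_j}.$$
The top-weight part of $w_\tau$ is $h=D_0^3G+2wD_0G+w_1G$. It is a polynomial in the $w_j$ of order at least three.

Consider $Yw_\tau=R_\tau$. In weight $N+1$ it shows that the next component of $w_\tau$ has constant coefficients. In weight $N$ it then shows that the coefficients of $\sum h_{w_j}D_0^jR-R_Pg_N$ are exact modulo $E$. As in Lemma 2, a component of $R$ with exponent $\alpha$ that is not exact modulo $E$ yields
$$\textstyle\sum h_{w_j}D_0^je^{\alpha P}=\alpha e^{\alpha P}(D_0+P_1)G .$$

Use $P_1$ and the $w_j$ as variables. For $\alpha>0$, $D_0^je^{\alpha P}$ has degree exactly $j$ in $P_1$. So the left-hand side has degree at least three, while the right-hand side is linear.

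For $\alpha=0$ we get $h_w=0$. Let $G_kw^k$ be the leading term of $G$ in the undifferentiated variable $w$. The coefficient of $w^{k+1}$ in $h$ is $2D_0G_k$, so $G_k$ is constant and $k\ge1$. By homogeneity the coefficient of $w^k$ in $h$ is then $(2k+1)G_kw_1\ne0$, a contradiction.

The exponent $2$ gives, with $X_1=A\p_u+(A'q+At)\p_q$,
\begin{equation}\label{one}
X_1E_0=h'(u)q+2h(u)t
\end{equation}
for some function $h(u)$. If all $\nu$ were at least $-1$, then $R$ would be exact modulo $E$, and $w$ could be corrected to an integral. Hence the smallest exponent $\mu$ in $p$ satisfies $\mu\le-\frac32$.

{\bf A second grading.} Let $Z$ be the component with exponent $\mu$ of the vector field $X+\eta\p_P$. We claim that
\begin{equation}\label{two}
Z^kE\ \text{ is exact for some }k\ge1 .
\end{equation}
Give $\lambda_j=D^j\lambda$ degree $j+1$ and $e^{\nu P}$ degree $\nu/\mu$. The top part of $D$ is $Z+\lambda\p_P+D_\lambda$, where $D_\lambda=\sum\lambda_{j+1}\p_{\lambda_j}$.

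Let $W$ be the top-degree part of $V+g\p_P$, and let $N'\ge N$ be its degree. Let $H$ be the part of $\lambda_\tau$ of degree $N'+1$. Then
$$D_\lambda W+[Z+\lambda\p_P,W]=H\p_P .$$
The operator on the left is injective in degree $N'$, and stays injective modulo multiples of $Z$ and $\p_P$ by polynomials in the $\lambda_j$. Indeed, the highest weight component of an element of its kernel cannot contain any $\lambda_j$ and must commute with $\p_P$, so it has degree zero. Therefore $H\ne0$ and $W=a(\lambda,\dots)Z+a'(\lambda,\dots)\p_P$, provided $H$ has constant coefficients.

It does, because the top degree of $Y\lambda_\tau=E_\tau$ gives $Y_0H=0$. Hence $H$ is the top-weight part $D_0g_N$ of $\lambda_\tau$, and its order $k$ in the $\lambda_j$ is at least two. In degree $N'+1/\mu$ the same equation shows that
$$\textstyle\sum H_{\lambda_j}(Z+\lambda\p_P+D_\lambda)^jE-W(E)$$
has exact coefficients. Its component with exponent $1+k\mu$ is $H_{\lambda_k}Z^kE$, which proves (\ref{two}).

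{\bf The case $t_{qq}=0$.} A shift of $P$ makes $t=t(u)$. This function is not constant, since $P_1$ is not an integral, so we may take $t=u$. Then $E_0=A(u)$, and $Z$ acts on $E$ as a constant multiple of $e^{\mu P}(\mu u\p_u+\p_P)$.

By (\ref{two}), $A=cu+\sum_{i<k}c_iu^{-i-1/\mu}$, and not all $c_i$ vanish because $E$ is not exact. By (\ref{one}), $AA'\propto u$, so $A^2=\alpha u^2+\beta$ with $\beta\ne0$. Thus $A$ is single-valued near $u=0$. This is impossible, since $1/\mu$ is not an integer.

{\bf The case $t_{qq}\ne0$.} Change $u$ and shift $P$ so that $p_\mu=1$ and $\eta_\mu=0$. Then $t_u+\mu tt_q=0$, that is, $q=\xi(t)+\mu ut$ with $\xi''\ne0$. In the coordinates $(u,t)$ we have $Z=e^{\mu P}\p_u$, $X_1=A\p_u+E_0\p_t$, and
\begin{equation}\label{E0}
(\xi'+\mu u)E_0=A'q+(1-\mu)At .
\end{equation}
By (\ref{two}), $E_0\equiv\kappa'q+\kappa t$ for some $\kappa(u)$, where $\equiv$ means equality modulo polynomials in $u$. With $\kappa_1=\mu u\kappa'+\kappa$, relation (\ref{E0}) becomes
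$$\kappa'\xi\xi'+\kappa_1t\xi'+(\mu u\kappa'-A')\xi+\big(\mu u\kappa_1-\mu uA'-(1-\mu)A\big)t\equiv0 .$$

We claim that $\kappa$ and $A$ are polynomials. This is clear if $\xi\xi',t\xi',\xi,t$ are linearly independent. Two independent relations among them would force $\xi''=0$. So suppose there is exactly one. Modulo polynomials, the four coefficients above are then proportional to those of the relation. If the relation does not contain $\xi\xi'$, then $\kappa'\equiv0$ and the claim follows.

Otherwise a shift of $u$ brings the relation to $\xi\xi'+c_1\xi+c_2t=0$. Then $\kappa_1\equiv0$, so $\kappa\equiv c_0u^{-1/\mu}$, and
$$\mu u\kappa'-A'\equiv c_1\kappa',\qquad -\mu uA'-(1-\mu)A\equiv c_2\kappa' .$$
For $c_0\ne0$ these give $c_1=c_2=0$, contrary to $\xi''\ne0$. The claim is proved, and $E_0$ is a polynomial in $u$.

By (\ref{E0}), $A$ is not constant. Equations (\ref{one}) and (\ref{E0}) allow us to rescale $A$ and shift $u$, so let $A=u^{d+1}+O(u^{d-1})$. Put $\sigma=d+1/\mu$, which is not an integer. If $d=0$, then $E_0=t/\mu$ and $E$ is exact. So $d\ge1$, and
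$$E_0=\sigma tu^d+\mu^{-1}\big((d+1)\xi-\sigma t\xi'\big)u^{d-1}+\dots$$
In (\ref{one}), $h$ is a polynomial. Comparing the powers $u^j$, $j\ge2d$, gives $h=\frac{d+\sigma}{2\mu}u^{2d}+\dots$ The coefficient of $u^{2d-1}$ then gives
$$(\sigma t\p_t-1)(\sigma t\p_t-1+\sigma)\xi={\rm const}\cdot t .$$
So $\xi$ is a linear combination of $t^{1/\sigma}$, $t^{1/\sigma-1}$, $t$ and $t\ln t$.

On the other hand, the right-hand side of (\ref{E0}) vanishes at $u=y:=-\xi'/\mu$. Since $d(\xi+\mu yt)=\mu t\,dy$, this integrates to
$$\xi+\mu yt=c\,A(y)^{\mu/(\mu-1)},\qquad t=\frac c{\mu-1}A'(y)A(y)^{1/(\mu-1)},\qquad c\ne0 .$$
If $A$ had two distinct roots, $A'$ would have a root at which $A\ne0$. There $t\to0$ while $\xi$ has a finite non-zero limit, which the form of $\xi$ does not allow. Hence $A=u^{d+1}$ and $\xi\propto t^{(d+1)/\sigma}$. But $(d+1)/\sigma$ differs from $1/\sigma$, $1/\sigma-1$ and $1$. This contradiction completes the case.

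\subsection{Case A with the roots $\{0\}$ or $\{0,0\}$}

By Lemma 3(b) we may take $p=P^d/d+\dots$, a polynomial in $P$ of degree $d\ge2$. The ratio $t/q$ depends on $q$, since otherwise $P-\int(t/q)\,du$ is an integral. As $S_{PP}$ is exact,
$$S=Y_0\eta+PE_1(u,q)+E_0(u,q),\qquad \eta=cP^{d+1}+\eta_d(u)P^d+\dots,$$
with $c$ constant.

{\bf The constant $c$ vanishes.} Suppose $c\ne0$. Put $\lambda=P_1-\eta$ and $k=d+1\ge3$. Give $P$ degree $1/d$ and $\lambda_j$ degree $j+1+1/d$. Then $Y-q\p_u-t\p_P$ lowers the degree by at least one.

Let $g$ have degree $N'+1/d$, where $N'\ge n$, and let $g^0$ be its top part. The degrees of $f$ and $Yf$ are at most $N'$, so $Yg=t_\tau$ gives $g^0_u=0$. The part of $\lambda_\tau$ of degree $N'+1+1/d$ is
$$H=\big(D_\lambda+(\lambda+cP^k)\p_P-ckP^{k-1}\big)g^0 .$$
Since $Y\lambda_\tau$ has degree at most $N'+1/d$, its part of degree $N'+1$, which has the form $tH_P+q\tilde H_u$, vanishes. Thus $H_P=0$.

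Write $g^0=\sum b_jP^j$. The powers of $P$ above $P^k$ in $H$ show that only $b_k,b_1,b_0$ can be non-zero, and that $b_k\ne0$. The coefficients of $P^k$ and $P$ give $D_\lambda b_k=c(k-1)b_1$ and $D_\lambda b_1=0$. So $b_k$ is constant and $N'=1$, a contradiction.

The coefficient of $P^d$ in $S$ now gives $t_u=d\,\eta_d'q$, and a shift of $P$ makes $t=T(q)$. Here $T''\ne0$, since otherwise $D(P-T'u)$ is an integral. Put $Q=\int dq/T$, so that $dq/dQ=T$. We show next that we may assume
\begin{equation}\label{quad}
p=\tfrac12P^2+a_1u+a_0,\qquad t=T(q).
\end{equation}

{\bf The roots $\{0,0\}$.} By Lemma 3(a), $d=2$. Shift $P$ so that $p=\frac12P^2+A(u)$. Lemma 5 gives $t=m(u)T(q)$ and $A''=0$. The property $t_u\propto q$ is preserved by shifts of $P$, so $m'=0$.

{\bf The root $\{0\}$.} Now $S_P$ is exact, where $S=T'(p_uq+p_PT)$. Let $m(u)$ be the coefficient of $P^{d-1}$ in $p$. Exactness of $\p_P^{d-1}S$ means
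$$TT'+m'qT'=\kappa'(u)q+\varepsilon T .$$
Differentiating in $u$ gives $m''=0$. So we can remove $m$ by a shift of $P$ and keep $t=T(q)$. Then $TT'=cq+\varepsilon T$, with a new constant $c$ that is non-zero because $T''\ne0$. It follows that $q,T,qT'$ are linearly independent.

Let $A(u)$ be the coefficient of $P^{d-2}$ in $p$. If $d\ge3$, then $(d-1)PTT'+A'qT'$ is exact. Since $PTT'=Y(cuP+\frac\varepsilon2P^2)-cuT$, so is $A'qT'-(d-1)cuT$. This is impossible, because in an exact function independent of $P$ the coefficient of $T$ is constant. Hence $d=2$.

The function $q(Q)$ solves $q_{QQ}=cq+\varepsilon q_Q$ and is not a single exponential. So $T=q_Q$ has a zero $Q_0$. There $q\ne0$, and the zero is simple. Lemma 6, applied to $Dq=PT+A'q$, gives $A'=0$.

{\bf System (\ref{quad}).} The symmetry conditions are $(D-a_1)f=Pg$ and $Yg=T'Yf$. The derivatives $\p_u^kf$, $\p_u^kg$ satisfy the same equations with $a_1$ replaced by $(1-k)a_1$. As in Lemma 1, the top component of $\p_u^kg$ has constant coefficients as long as its weight is positive. So the weight drops to zero after finitely many differentiations. At that stage $\p_u^kf=\kappa(u)$, and the coefficient of $P$ in the second equation gives $\kappa''=0$. Thus $f$ and $g$ are polynomials in $u,P,P_1,\dots$

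Give $u$ and $P$ weight $1$ and $P_j$ weight $j+1$. We have $Q_x=P+a_1q/T$ and $P_y=T$. The top part $\Xi$ of $Q_\tau$ has weight at least two and does not depend on $Q$. It satisfies
$$(DY-T_Q)\Xi=0,\qquad\text{where }Q_x=P,\quad u_x=\tfrac12P^2 .$$
Write $\Xi=u^kh_0+u^{k-1}h_1+\dots$ Then $h_0$ is a symmetry of $Q_{xy}=T(Q)$.

If $h_0$ is not a higher symmetry, then $h_0=P$ up to a factor, $k\ge1$, and $h_1=\alpha P_1+\beta P^2$. The coefficient of $u^{k-1}P_1$ then gives $kq+2\beta T=0$, which is impossible. So the Zhiber--Shabat theorem applies to $T(Q)$. A constant or a single exponential would make $T$ linear in $q$. Two cases remain.
\begin{itemize}
\item $T$ is linear in $Q$. Then $T^2=2\gamma(q-\delta)$, and Lemma 6 gives $a_1\delta=0$. This is (\ref{L6}) with $c=0$.
\item After rescaling, $q=c_1e^Q+c_2e^{bQ}+\delta$ with $c_1c_2\ne0$. The zeros of $T$ are simple, and $q$ takes at least two different values at them. Lemma 6 gives $a_1=0$, and we obtain (\ref{L5}).
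\end{itemize}

\subsection{Case C}

By Lemma 3(a), $p$ is quadratic in $P$ and $n\ge3$. Differentiating (\ref{C0}) three times in $P$ shows that $r$ is at most quadratic. Using the available changes of $u$ and $P$, we arrange
$$p=\tfrac12P^2+A(u),\qquad r=r_1(u)P+r_0(u).$$
Then (\ref{C0}) splits into
\begin{equation}\label{split}
s_u+2ss_q=0,\qquad ts_q=r_1'q+r_1s,\qquad (A'q-2As)s_q=r_0'q+r_1t .
\end{equation}
Recall that $Yh=sh$ has no non-zero solutions. In particular, $t\ne0$.

{\bf Non-constant $s$.} Here $q=\xi(s)+2us$, and $\xi,s$ are linearly independent, since otherwise $s=\frac12Y\ln(u+{\rm const})$. Put $\Delta=\xi'+2u=1/s_q$. In Lemma 5, with $z=s$,
\begin{equation}\label{CC}
C_1=r_1'\xi+(2ur_1'+r_1)s,\qquad C_0=r_0'q+r_1\Delta C_1,\qquad \Delta C_0=A'\xi+2(uA'-A)s .
\end{equation}

Suppose $r_1'\ne0$. By Lemma 5, after a shift of $u$ we have $r_1=\kappa u^{-1/2}$ and $C_1=r_1'\xi$. The condition on $C_0$ gives $\xi\xi'=\alpha\xi+\beta s$ and $C_0=a(u)\xi+\gamma s$, where $\alpha,\beta,\gamma$ are constants and
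$$a=\frac\gamma{2u}-\frac{\kappa^2\Pi}{4u^3},\qquad \Pi=4u^2+2\alpha u-\beta .$$
By the last equation (\ref{CC}), $\gamma s\xi'$ is a linear combination of $\xi$ and $s$. Up to additive constants, $A'=(\alpha+2u)a$ and $2(uA'-A)=\beta a+2\gamma u$. Eliminating $A$ gives $\Pi a'+4ua=2\gamma$, that is,
$$2\gamma u^2+\kappa^2(3\beta-4\alpha u)=0 .$$
So $\alpha=\beta=0$ and $\xi$ is constant. But then $h=P+2\kappa u^{1/2}$ satisfies $Yh=sh$, a contradiction.

Hence $r_1$ is a non-zero constant, and scaling $x$ and $P$ makes $r_1=1$. Then $C_1=s$ and $t=s\Delta$, and Lemma 5 shows that $r_0'=\varrho$ is constant. The last equation (\ref{CC}) is
$$A'\xi+2(uA'-A)s=(\xi'+2u)\big(\varrho\xi+s\xi'+2(\varrho+1)us\big).$$
So $A=A_2u^2+A_1u+A_0$. The coefficients of $u^2$ and $u$ give $A_2=2(\varrho+1)$ and $(\varrho+2)(\xi-s\xi')=0$. Thus $\varrho=A_2=-2$.

The remaining relation is $s\xi'^2-2\xi\xi'=A_1\xi-2A_0s$. Dividing by $s$ and differentiating gives $2s\xi''=2\xi'+A_1$, so $\xi$ is at most quadratic. After a shift of $u$ we have $\xi=\xi_2s^2+\xi_0$, $A_1=0$ and $A_0=2\xi_0\xi_2$. This is (\ref{L7}). Here $\xi_0\ne0$, since otherwise $Y(P-2u)=s(P-2u)$.

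{\bf Constant $s=c\ne0$.} Put $z=q-2cu$. Lemma 5 gives $t=m(u)T(z)$ and $A=a_1u+a_0$, so that $Dz=Pt+a_1z-2ca_0$.

{\it Let $T''\ne0$.} By Lemma 4, $D(m'TP+m^2TT')=Yh$. Differentiating in the highest variables shows that $h=\alpha(u)P_1+\beta_1(u)P+\beta_0(u)$. The coefficient of $P_1$ gives $m'T=\alpha'(z+2cu)+c\alpha$. So $m'=\alpha=0$, and we take $m=1$. With $k=TT'$ the remaining equations are
$$k'T=\beta_1'(z+2cu)+c\beta_1,\qquad k'(a_1z-2ca_0)=\beta_0'(z+2cu)+\beta_1T .$$
Differentiating in $u$ gives $\beta_1'=\beta_0'=0$. If $\beta_1\ne0$, then $T^2=c(a_1z-2ca_0)$ and $k'=0$, which contradicts the first equation. So $\beta_1=0$, $k'=0$ and $T^2=2\gamma(z-\delta)$. Lemma 6 gives $a_1\delta=2ca_0$, and we obtain (\ref{L6}).

{\it Let $T''=0$.} We show that this is impossible. A shift of $P$ makes $t=t(u)$. This function is not constant, since otherwise $Y-c$ annihilates $P+t/c$. So we may take $t=u$, with $p(u,P)$ still quadratic in $P$. By Lemma 4, $D\sigma=Yh$ for both $\sigma=p_P$ and $\sigma=p_Pp_u$. Such an $h$ has the form $\alpha(P)P_1+\beta(P)$, which gives
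$$\sigma=\alpha(P)(u+cP)+k(u),\qquad k'(u)\,p=\beta'(P)(u+cP).$$

If $k'\ne0$ for one of the two functions $\sigma$, then $p=\vartheta(u)(u+cP)(P+c_0)$. The form of $\sigma=p_P$ shows that $\vartheta$ is constant. For $\sigma=p_Pp_u$ the function $k$ is then linear, while restriction to $u=-cP$ gives $k(-cP)=c\vartheta^2(P+c_0)^2$. This is a contradiction.

So $k$ is constant for both. From $\sigma=p_P$ we get
$$p=\tfrac12\alpha cP^2+(\alpha u+k)P+p_0(u),$$
with a constant $\alpha\ne0$. The function $p_Pp_u$ is linear in $u$ and constant on $u=-cP$, so $p_0''=0$ and $k=0$. Then $Y-c$ annihilates $P_1-\frac12\alpha P^2-p_0'P+p_0(0)/c$, which is again a contradiction.

Together with Appendix 1, this proves the Theorem. $\square$

\subsection{Proof of the Corollary}

It suffices to show that an equation with a non-degenerate substitution $v$ into (\ref{L1}), (\ref{L2}) or (\ref{KG}) has no $x$-integrals.

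Using $Y\omega=M\omega$, we write the linearization of any function of the derivatives of $u$ as a pseudo-differential operator applied to $\omega=\delta u$. If $J$ is an $x$-integral, then $D\,\delta(Y^iJ)=0$, so all $\delta(Y^iJ)$ vanish in this representation. Hence the $\delta(Y^ju)$, $j\ge0$, span a finite-dimensional space over the field of functions. So do the $\delta(Y^jv)$, because $Y^jv$ contains no $x$-derivatives of $u$ beyond the first.

On the other hand, $\delta v\ne0$ and $\delta(Y^jv)=M_j\,\delta v$, where the operators $M_j$ are determined by the equation for $v$. For (\ref{L1}) everywhere, and for (\ref{L2}) and (\ref{KG}) at a constant solution, the operator $M$ of that equation has constant coefficients and $K\ne0$. There the operators $M_j=M^j$ are linearly independent. They are therefore independent at a generic point and, by non-degeneracy, after the substitution. This contradiction proves the first statement. The second follows by applying the first and the Theorem along both characteristics. $\square$

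\section*{Discussion.}

The restriction to orders three and five was motivated in \cite{ms} by the known hierarchies of evolution equations. The Theorem shows that, in the absence of $y$-integrals, a symmetry of any order leads to the same three classes: linearizable, sinh-Gordon and Tzitzeica. We do not claim that the normal forms are new equations. For example, (\ref{L4}) and (\ref{L5}) are the equations with a square root found in \cite{ms} for $b=-1$ and in \cite{gar} for $b=-\frac12$. Equation (\ref{L6}) with $c=a_1=0$ is the Goursat equation. The Theorem is a necessary condition: we do not assert that every choice of the constants satisfies its hypotheses, and some degenerate choices give equations with integrals.

The arXiv version of \cite{ms} presents
$$u_{xy}=\sqrt{\wp(u)-\mu}\;u_y\sqrt{u_x^2+1},$$
where $\mu$ is a root of $4\mu^3-g_2\mu-g_3$, as an equation with higher symmetries and a $y$-integral but no $x$-integrals. By the Corollary it must have an $x$-integral, and indeed
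$$\frac{u_{yyy}}{u_y}-\frac{3u_{yy}^2}{2u_y^2}-\frac32\wp(u)u_y^2$$
is one. For $h=\sqrt{\wp-\mu}$, its $x$-derivative equals $(h''-2h^3-3\mu h)u_y^2\sqrt{u_x^2+1}$, which vanishes.

Two problems are not treated here. The first concerns equations with a $y$-integral whose only known higher symmetry is an $x$-symmetry. The second is explicit dependence on $x,y$, for which the Corollary fails. The equation $u_{xy}=yu_y$ has the symmetries $u_\tau=\p_x^nu$ and the $x$-integral $e^{-xy}u_y$, but it has no $y$-integrals other than functions of $x$.

\section*{Appendix 1. Differential substitutions}

For (\ref{L1}) and (\ref{L2}) we take $v=u$. The other cases use the notation of the corresponding part of the proof.

{\bf Equation (\ref{L3}).} Here $B=B_4u^4+B_2u^2+B_0$. If $B$ is constant, then $q_2$ is constant, and $v=P$ satisfies $v_{xy}=2q_2(e^v+B_0e^{bv})$.

Otherwise let $u_*$ be a root of $B$, and put $\kappa=4B_4u_*^2+2B_2$. By (\ref{ode}), $\dot q(u_*,\zeta)=\kappa q(u_*,\zeta)$. Set
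$$v=P+\ln\frac{q(u_*,\zeta)}{(u-u_*)^2},\qquad h=\kappa u-\frac{2B}{u-u_*}.$$
Then $v_x=P_1-2e^P/(u-u_*)+he^{bP}+{\rm const}$, and
$$v_{xy}=2e^v+e^{bP}\big(Bq''+u\dot q'+h'q+bhq'\big)=2e^v+\theta\,e^{bP}(u-u_*)^{-2b},$$
where
$$\theta=2B_4q_0-2(B_2+B_4u_*^2)q_2\quad(b=-1),\qquad \theta=2B_2u_*q_2\quad(b=-\tfrac12).$$
By (\ref{ode}), $\dot\theta=b\kappa\theta$, so the last term is a constant multiple of $e^{bv}$. The constant is non-zero because $E_b$ is not exact. This gives (\ref{KG}).

{\bf Equation (\ref{L4}).} The function $v=P$ satisfies $v_{xy}=2\gamma(e^v+bB_0e^{bv})$.

{\bf Equation (\ref{L5}).} Here $Q_x=P$, so $v=Q$ satisfies $v_{xy}=c_1e^v+bc_2e^{bv}$.

{\bf Equation (\ref{L6}).} For $v=P_y-cP$ we have $v_x=\gamma P+\frac12a_1v$. Hence
$$v_{xy}=cv_x+\tfrac12a_1v_y+(\gamma-\tfrac12a_1c)v ,$$
which is (\ref{L1}) because $\gamma\ne0$.

{\bf Equation (\ref{L7}).} For $v=P-2u$ we have $s_x=v_y=sv-2\xi_0$. Eliminating $s$ gives (\ref{L2}) with $a=2\xi_0$.

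In every case, also after composition with the lowering substitutions, the orders of $D^jv$ and of $Y^jv$ grow without bound. A functional relation among $v$ and its pure derivatives would, on differentiation, bound one of these two sequences. So all the substitutions are non-degenerate.

\begin{thebibliography}{99}
\bibitem{mss} A.V. Mikhailov, A.B. Shabat, V.V. Sokolov, The symmetry approach to classification of integrable equations, in: {\it What is Integrability?}, Springer, 1991, 115--184.
\bibitem{zs} A.V. Zhiber, A.B. Shabat, Klein--Gordon equations with a nontrivial group, {\it Dokl. Akad. Nauk SSSR} {\bf 247} (1979), 1103--1107.
\bibitem{ms} A.G. Meshkov, V.V. Sokolov, Integrable hyperbolic equations of sin-Gordon type, arXiv:0912.5092; Hyperbolic equations with third-order symmetries, {\it Theoret. and Math. Phys.} {\bf 166} (2011), 43--57.
\bibitem{gar} R.N. Garifullin, Hyperbolic equations with fifth-order symmetries, arXiv:2512.12789.
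\bibitem{bz} A.B. Borisov, S.A. Zykov, The dressing chain of discrete symmetries and proliferation of nonlinear equations, {\it Teoret. Mat. Fiz.} {\bf 115} (1998), 199--214.
\bibitem{bzp} A.B. Borisov, S.A. Zykov, M.V. Pavlov, Tzitz\'eica equation and proliferation of nonlinear integrable equations, {\it Theoret. and Math. Phys.} {\bf 131} (2002), 550--557.
\bibitem{zsok} A.V. Zhiber, V.V. Sokolov, Exactly integrable hyperbolic equations of Liouville type, {\it Russian Math. Surveys} {\bf 56} (2001), 61--101.
\bibitem{kpz} M.N. Kuznetsova, A. Pekcan, A.V. Zhiber, The Klein--Gordon equation and differential substitutions of the form $v=\varphi(u,u_x,u_y)$, {\it SIGMA} {\bf 8} (2012), 090.
\bibitem{st} S.Ya. Startsev, A new family of Darboux integrable partial differential equations, arXiv:2608.27709.
\bibitem{z} A.V. Zhiber, Quasilinear hyperbolic equations with an infinite-dimensional symmetry algebra, {\it Russian Acad. Sci. Izv. Math.} {\bf 45} (1995), 33--54.
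\bibitem{olver} P.J. Olver, {\it Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.
\end{thebibliography}

\end{document}
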